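\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{Large-dimensional behavior of optimally decoded random quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random quantum error-correcting codes are considered, under arbitrary noise and with the best possible decoder. Their entanglement fidelity is the value of a random semidefinite program, for which general results have so far given bounds rather than a value. We show that this fidelity is asymptotically deterministic, and equal to the optimum of a concave program built on a matrix fixed-point equation. For a Haar random code of dimension $k$ in a space of dimension $d$, the error is $O(k^{-1/44}+\sqrt{k/d})$, uniformly over all channels acting on that space. The optimum is attained by a reweighted transpose channel whose weights do not depend on the code. For Pauli noise, the formula reduces to a one-dimensional integral. When the errors are equiprobable and saturate the quantum Hamming bound, the optimal fidelity tends to $64/(9\pi^2)$, whatever the set of errors.
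\end{abstract}

\section{Introduction}
Encoding into a random subspace is a basic construction of quantum information theory. It underlies proofs of the quantum capacity theorem \cite{lloyd,hhwy,hsw}, and serves as a model of scrambling \cite{hp} and of error-correction transitions \cite{sommers}. For classical channels, the average error of a random code under optimal decoding has an exact expression \cite{ppv}. No counterpart has been available for quantum codes under general noise. The difficulty is that the optimal decoder has no closed form: it solves a semidefinite program \cite{fsw} whose data are the random codewords.

Two approaches avoid this program. The first is decoupling \cite{hhwy,dbwr}, which bounds the error through entropies of the channel and has recently led to sharp exponents \cite{bcy,cglq}. The second analyzes an explicit decoder, usually the transpose channel (Petz map) or a variant \cite{bdl,cheng}, whose error is within a factor two of the optimum \cite{bk,tyson,zheng}. Both locate the transition from reliable to unreliable transmission. For a general channel, however, they leave a gap of constant order precisely where the fidelity is close to neither zero nor one. An exact criterion for the optimality of the Petz map is known \cite{li}, but it concerns a given code and does not evaluate the optimum when it fails.

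Exact values have been obtained in special models. These include random stabilizer codes under erasures \cite{gullans}, the square-root measurement for random pure states \cite{montanaro}, and the Petz map in a model of an evaporating black hole \cite{pssy}. For Haar random codes under Pauli noise, the closest work is \cite{sommers}. It describes the spectrum of the corrupted state by a Marchenko--Pastur ansatz, notes that this identification is unproven, and does not compute the optimal fidelity.

In this article, we determine the optimal fidelity itself when the code dimension is large. The optimal decoder is a transpose channel in which the Kraus operators are reweighted by a matrix that depends implicitly on the code. We first find a deterministic equivalent for a fixed weight matrix. We then show that nothing is gained by adapting the weights to the code, although the weights may have far more parameters than the code has. The resulting formula is one-shot, and needs no product structure or symmetry of the noise. Finally, we solve the fixed-point equation for Pauli channels.

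\emph{Notation:} We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $|Z|=(Z^\dagger Z)^{1/2}$. The order on Hermitian matrices is $\preceq$. A state is a positive semidefinite matrix of unit trace. Negative powers of singular matrices are taken on their range. The $b$-th diagonal block of a block matrix $G$ is $[G]_{bb}$. The letter $C$ stands for absolute constants.

\section{Review of optimal decoding and random codes}
\label{sec:review}
\subsection{General form of the optimal decoder}
Let $\mathcal N$ be a channel from $\mathbb C^d$ to $\mathbb C^m$, with Kraus operators $K_1,\dots,K_n$. A code of dimension $k$ is an isometry $V=[v_1,\dots,v_k]\in\mathbb C^{d\times k}$. A decoder $\mathcal D$ is a channel from $\mathbb C^m$ to $\mathbb C^k$, with Kraus operators $D_l$. Its entanglement fidelity and the optimal fidelity are
\[
F(V,\mathcal D)=\frac1{k^2}\sum_{l,e}|\tr(D_lK_eV)|^2,\qquad F(V)=\max_{\mathcal D}F(V,\mathcal D).
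\]
For $g\in\mathbb C^d$, let $\mathbf K(g)=[K_1g,\dots,K_ng]\in\mathbb C^{m\times n}$, so that $\|\mathbf K(g)\|_F=\|g\|$. For any tuple $X=(X_1,\dots,X_k)$ of $m\times n$ matrices and any $n\times n$ matrix $a\succeq0$, define
\[
f_X(a)=\frac1k\tr\Big(\sum_{b=1}^kX_baX_b^\dagger\Big)^{1/2},\qquad \Psi(X)=\max_{\sigma\text{ state}}f_X(\sigma).
\]
The function $f_X$ is concave, and homogeneous of degree $1/2$.

Given a state $\sigma$ on $\mathbb C^n$, put $K_l^\sigma=\sum_e(\sigma^{1/2})_{el}K_e$ and $T=\sum_lK_l^\sigma VV^\dagger K_l^{\sigma\dagger}$. The \emph{weighted transpose channel} $\mathcal D_\sigma$ has Kraus operators $V^\dagger K_l^{\sigma\dagger}T^{-1/2}$, completed arbitrarily on $\ker T$. The choice $\sigma=I/n$ gives the usual transpose channel. The following is a form of the duality of \cite{krs}; related reweighted decoders appear in \cite{tyson}.

\begin{lemma}\label{lem:dual}
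Let $Y_b=\mathbf K(v_b)$. Then $F(V)=\Psi(Y)^2$, and $F(V,\mathcal D_\sigma)\ge f_Y(\sigma)^2$ for every state $\sigma$.
\end{lemma}
A short proof is included in Appendix~\ref{app:dual}. By \cite{krs}, $F(V)$ is also the best squared fidelity with which the reference system decouples from the environment.

\subsection{Random code model}
Fix a state $\rho$ on $\mathbb C^d$ of rank at least $k$. Let $g_1,\dots,g_k$ be independent circular complex Gaussian vectors with mean zero and covariance $\rho$, and set
\[
\Xi=[g_1,\dots,g_k],\qquad V=\Xi(\Xi^\dagger\Xi)^{-1/2},\qquad X_b=\mathbf K(g_b).
\]
This is the Gaussian ensemble of \cite{hsw}. For $\rho=I/d$, the isometry $V$ is Haar distributed. The channel and the input state enter our results through the adjoint maps
\[
\Lambda(Q)=\E[X_1QX_1^\dagger]=\sum_{e,f}Q_{ef}K_e\rho K_f^\dagger,\qquad
\Lambda^*(P)=\E[X_1^\dagger PX_1]=\big[\tr(K_e^\dagger PK_f\rho)\big]_{e,f}.
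\]

\section{Optimal fidelity: Large-dimensional analysis}
\label{sec:main}
\subsection{Deterministic equivalent for fixed weights}
\begin{definition}
For $a\succeq0$ and $t>0$, let $(P_t,Q_t)$ be the unique positive definite solution of
\begin{equation}\label{eq:dyson}
P_t=\big(t^2I_m+k\Lambda(a^{1/2}Q_ta^{1/2})\big)^{-1},\qquad
Q_t=\big(I_n+a^{1/2}\Lambda^*(P_t)a^{1/2}\big)^{-1}.
\end{equation}
Set
\begin{equation}\label{eq:F}
B_0(a)=\frac2\pi\int_0^\infty(I_n-Q_t)\,dt,\qquad f_0(a)=\tr B_0(a),\qquad
\cF=\max_{\sigma\text{ state}}f_0(\sigma)^2 .
\end{equation}
\end{definition}
Existence and uniqueness are recalled in Appendix~\ref{app:free}. We also see there that $f_0$ is continuous, concave, and at most one on states. Thus $\cF$ is given by a finite-dimensional concave program. Let $\sigma^\star$ be any maximizer.

The accuracy of the approximation will be governed by
\[
\eta=\frac1k+\frac{\chi^2}{k^2},\qquad
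\chi=\min\Big\{\tr\omega:\ \sum_{e,f}K_e\rho K_f^\dagger\otimes|e\rangle\langle f|\preceq\omega\otimes I_n\Big\}.
\]
Here $-\log\chi$ is the min-entropy of the environment conditioned on the output. Taking $\omega=\|\rho\|I_m$ shows that $\chi\le m\|\rho\|$.

The random counterpart of $B_0(a)$ is
\[
B_X(a)=\frac1k\sum_{b=1}^k\big[\,|Z|\,\big]_{bb},\qquad Z=[X_1a^{1/2},\dots,X_ka^{1/2}].
\]
Its trace is $f_X(a)$, and it also determines the gradient of $f_X$ at positive definite $a$.

\begin{theorem}\label{th:fixed}
For every state $a$ on $\mathbb C^n$,
\[
\E\|B_X(a)-B_0(a)\|_1\le C\eta^{1/22}.
\]
\end{theorem}
The proofs for this section are deferred to Appendix~\ref{app:main}.

\begin{remark}
Equation \eqref{eq:dyson} is a matrix Dyson equation, and general comparisons of Gaussian matrices with such equations are given in \cite{ht,bbvh}. What we need in addition is a trace-norm bound on the random partial trace $B_X(a)$, with no dependence on the dimensions or on how widely the spectra of $a$, $\Lambda(I)$ and $\Lambda^*(I)$ are spread.
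\end{remark}

\subsection{Asymptotic value of the optimal fidelity}
Theorem~\ref{th:fixed} gives the achievability half of our main result. The converse half says that weights fitted to the code do no better than $\sigma^\star$.

\begin{theorem}\label{th:main}
For every channel $\mathcal N$, every state $\rho$ and every $k\le\operatorname{rank}\rho$,
\[
\E\big|F(V)-\cF\big|+\E\big|F(V,\mathcal D_{\sigma^\star})-\cF\big|\le C\Big(\eta^{1/44}+\sqrt{k\tr\rho^2}\Big).
\]
\end{theorem}

For $\rho=I/d$ and $m\le d$ we have $\chi\le1$, and the channel disappears from the error term.

\begin{corollary}\label{cor:haar}
For a Haar random code and any channel with $m\le d$,
\[
\E|F(V)-\cF|\le C\big(k^{-1/44}+\sqrt{k/d}\big).
\]
\end{corollary}

In particular, for $N$ qubits subject to arbitrary, possibly correlated noise, and a code of rate strictly between zero and one, \eqref{eq:F} is accurate up to an error exponentially small in $N$.

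\begin{remark}
Suppose that a channel $\mathcal N_y$ acts with probability $\pi_y$ and that the receiver is told $y$. Then $F(V)=\sum_y\pi_yF_y(V)$, and Corollary~\ref{cor:haar} applies term by term. This covers the erasure channel, whose output is larger than its input.
\end{remark}

\section{Optimal fidelity: Pauli noise}
\label{sec:pauli}
We now take a Haar random code on $N$ qubits, so that $d=m=2^N$. Let $K_e=\sqrt{p_e}\,U_e$, where $U_1,\dots,U_n$ are distinct Pauli strings and $p_e>0$. Write $r=d/k$. For a probability vector $\sigma$, let
\[
h_\sigma(s)=\frac1r\sum_{e=1}^n\frac{p_e\sigma_e}{s+p_e\sigma_e},\qquad s>0 .
\]
Denote by $s_\sigma(u)$ the inverse of this decreasing function, with $s_\sigma(u)=0$ for $u\ge h_\sigma(0^+)$. The proofs for this section are in Appendix~\ref{app:pauli}.

\begin{corollary}\label{cor:pauli}
For a Pauli channel,
\begin{equation}\label{eq:pauli}
\cF=\max_\sigma\Big(\frac{2r}{\pi}\int_0^1\sqrt{(1-u)\,s_\sigma(u)}\;du\Big)^2 ,
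\end{equation}
where the maximum is over probability vectors. It is attained at some $\sigma$ for which $\sigma_e$ depends only on $p_e$.
\end{corollary}

Up to the error in Corollary~\ref{cor:haar}, the optimal fidelity therefore depends only on the list of error probabilities. It does not depend on which Pauli strings carry them, or on how these strings commute. For independent depolarizing noise, a semidefinite program of exponential size is replaced by a concave program in $N+1$ variables.

\begin{corollary}\label{cor:flat}
Let $p_e=1/n$ for an arbitrary set of $n$ Pauli strings. Suppose that $k\to\infty$, $k/d\to0$ and $kn/d\to\alpha\in(0,\infty)$. Then the following hold in probability.
\begin{enumerate}
\item[a)] The optimal fidelity and the fidelity of the usual transpose channel both converge to
\[
\Big(\frac{2}{\pi\alpha}\int_0^{\min\{1,\alpha\}}\sqrt{\frac{(1-u)(\alpha-u)}{u}}\;du\Big)^2 .
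\]
At $\alpha=1$, this equals $64/(9\pi^2)\approx0.7205$.
\item[b)] The empirical spectral distribution of the $kn\times kn$ matrix $[v_b^\dagger U_e^\dagger U_fv_c]_{(b,e),(c,f)}$ converges weakly to the Marchenko--Pastur law of mean one and ratio $\alpha$.
\end{enumerate}
\end{corollary}

The value $\alpha=1$ is the quantum Hamming bound. There, knowledge of the transpose channel's fidelity together with \cite{bk} would only place the optimum between $0.72$ and $0.85$. The same constant $64/(9\pi^2)$ arises for the square-root measurement in \cite{montanaro}. Erasure of $\ell$ given qubits is the case $n=4^\ell$.

The matrix in b), divided by $kn$, has the same nonzero spectrum as the corrupted state $\mathcal N(VV^\dagger/k)$. Taking all errors of a given weight, b) justifies the ansatz of \cite{sommers} when the number of logical qubits grows. Part b) could also be extracted from \cite{bbvh}.

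\section{Discussion and concluding remarks}
We have shown that the optimal fidelity of a large random code is given by the deterministic program \eqref{eq:F}, and that its maximizer provides an asymptotically optimal decoder for almost all codes at once. This identifies the fidelity throughout the coding transition.

Three limitations should be noted. First, the code dimension must grow, so a single logical qubit is not covered. Second, $k\tr\rho^2$ and $\chi/k$ must be small; for Haar codes with $m\le d$, this only adds that the redundancy must grow. Third, the error is additive, so the result does not replace the exponent analyses \cite{bcy,cheng,cglq}. We have not tried to optimize the power $1/44$, and the true rate of convergence remains to be found.

\appendices
\section{Proof of Lemma \ref{lem:dual}}
\label{app:dual}
Call matrices $A_1,\dots,A_k$ of size $L\times m$ \emph{admissible} if $\sum_bA_b^\dagger A_b\preceq I$. For any tuple $X$ and any $S\in\mathbb C^{n\times L}$, trace-norm duality gives
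\begin{equation}\label{eq:duality}
\max_{A\text{ admissible}}\operatorname{Re}\frac1k\sum_b\tr(A_bX_bS)=\frac1k\big\|[X_1S,\dots,X_kS]\big\|_1=f_X(SS^\dagger).
\end{equation}
Maximizing over $L$ and $\|S\|_F=1$, we get
\begin{equation}\label{eq:psi}
\Psi(X)=\max_{A\text{ admissible}}\Big\|\frac1k\sum_bA_bX_b\Big\|_F ,
\end{equation}
and $L=n$ suffices.

Given a decoder, let the $l$-th row of $A_b$ be the $b$-th row of $D_l$. Then $A$ is admissible and $F(V,\mathcal D)=\|k^{-1}\sum_bA_bY_b\|_F^2$. Conversely, every admissible $A$ can be completed to a decoder by adding Kraus operators, which can only increase the fidelity. Hence $F(V)=\Psi(Y)^2$. For $X=Y$ and $S=\sigma^{1/2}$, the maximum in \eqref{eq:duality} is attained at $A_b=\sigma^{1/2}Y_b^\dagger T^{-1/2}$, which corresponds to $\mathcal D_\sigma$. This proves the lemma.

The triangle and H\"older inequalities applied to \eqref{eq:duality} also give, for any two tuples,
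\begin{equation}\label{eq:lip}
|f_X(a)-f_{X'}(a)|\le\frac{\sqrt{\tr a}}{k}\sum_b\|X_b-X'_b\|_F .
\end{equation}

\section{Proofs of the results in Section \ref{sec:main}}
\label{app:main}
\subsection{The free model}
\label{app:free}
We use the following standard fact on operator-valued semicircular elements \cite{ht,hrs}, \cite[Chs.~9--10]{ms}. Let $W_j$ be finitely many $m\times n$ matrices, and put $\cL(Q)=\sum_jW_jQW_j^\dagger$ and $\cL^*(P)=\sum_jW_j^\dagger PW_j$. The system
\begin{equation}\label{eq:dyson1}
P^\circ=(I+k\cL(Q^\circ))^{-1},\qquad Q^\circ=(I+\cL^*(P^\circ))^{-1}
\end{equation}
has a unique positive definite solution. Moreover, let $c_{bj}$ be $*$-free standard circular elements of a tracial von Neumann algebra $(\mathcal A,\tau)$, and let $Z=[Z_1,\dots,Z_k]$ with $Z_b=\sum_jW_j\otimes c_{bj}$. Then
\begin{equation}\label{eq:free}
(\mathrm{id}\otimes\tau)\big[(I+Z^\dagger Z)^{-1}\big]=I_k\otimes Q^\circ .
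\end{equation}

We can write $X_b=\sum_j\xi_{bj}\mathbf K(\rho^{1/2}|j\rangle)$ with independent standard complex Gaussians $\xi_{bj}$. Replacing $\xi_{bj}$ by $c_{bj}$ defines the \emph{free model} $X^{\rm f}$. For the blocks $X^{\rm f}_ba^{1/2}/t$, the system \eqref{eq:dyson1} is \eqref{eq:dyson} with $P^\circ=t^2P_t$. In both models,
\begin{equation}\label{eq:abs}
|Z|=\frac2\pi\int_0^\infty(I-G_t)\,dt,\qquad G_t=t^2(t^2+Z^\dagger Z)^{-1}.
\end{equation}
Hence $f_0(a)=k^{-1}(\tr\otimes\tau)(\sum_bX^{\rm f}_baX_b^{{\rm f}\dagger})^{1/2}$. This is continuous and concave in $a$, by operator concavity of the square root. As in \eqref{eq:lip}, $f_0(a)\le\sqrt{\tr a}$.

\subsection{A bound for normalized blocks}
The next lemma is proved by leave-one-out identities, in the tradition of \cite{sb}.

\begin{lemma}\label{lem:core}
Let $Z_b=\sum_j\xi_{bj}W_j$, $Z=[Z_1,\dots,Z_k]$ and $Q=k^{-1}\sum_b[(I+Z^\dagger Z)^{-1}]_{bb}$. Suppose that $\kappa\ge1$ and
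\[
\|\cL^*(I)\|\le\kappa,\qquad k\|\cL(I)\|\le\kappa,\qquad \E|\tr(Y^\dagger Z_1)|^2\le v^2\|Y\|_F^2\quad\text{for all }Y .
\]
Put $\mu=\E\|Z_1\|_F^2$. Then
\[
\E\|Q-Q^\circ\|_F^2\le C\mu\,(\kappa^9/k+\kappa^7v^4).
\]
\end{lemma}

\begin{proof}
Let $R=(I+ZZ^\dagger)^{-1}$ and $G_b=[(I+Z^\dagger Z)^{-1}]_{bb}=I-Z_b^\dagger RZ_b$. Let $\bar Q=\E Q$, $\bar R=\E R$ and $\varepsilon^2=\E\|Q-\bar Q\|_F^2$. We write $R_1$ for $R$ with $Z_1$ set to zero, and $R_{1b}$ when $Z_b$ is set to zero as well. Wick's formula gives, for any centered circular Gaussian matrix $Y$,
\begin{equation}\label{eq:wick}
\E\|YY^\dagger\|_F^2=\|\E YY^\dagger\|_F^2+\|\E Y^\dagger Y\|_F^2 .
\end{equation}

\emph{Step 1: the variance.} Let $Q^{(1)}$ be $Q$ with $Z_1$ set to zero. Then
\[
k(Q-Q^{(1)})=\sum_{b\ne1}Z_b^\dagger(R_1-R)Z_b-Z_1^\dagger RZ_1 .
\]
We have $0\preceq Z_1^\dagger RZ_1\preceq I$, with trace at most $\|Z_1\|_F^2$. By the Woodbury identity, $0\preceq R_1-R\preceq R_1Z_1Z_1^\dagger R_1$. The Efron--Stein inequality \cite[Thm.~3.1]{blm}, applied entrywise, thus yields
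\begin{equation}\label{eq:es}
\varepsilon^2\le\frac1k\big(\mu+\E\|S\|_F^2\big),\qquad S=\sum_{b\ne1}H_bZ_1Z_1^\dagger H_b^\dagger,\qquad H_b=Z_b^\dagger R_1 .
\end{equation}
The $H_b$ are independent of $Z_1$. Applying \eqref{eq:wick} to $[H_bZ_1]_{b\ne1}$,
\begin{equation}\label{eq:S}
\E\|S\|_F^2=\E\Big\|\sum_{b\ne1}H_b\cL(I)H_b^\dagger\Big\|_F^2+\E\sum_{b,c\ne1}\|\cL^*(H_b^\dagger H_c)\|_F^2 .
\end{equation}
Since $H_bH_b^\dagger\preceq I$ and $H_bH_b^\dagger\preceq Z_b^\dagger Z_b$, the first matrix has norm at most $\kappa$ and expected trace at most $\kappa\mu$. It contributes at most $\kappa^2\mu$.

The block matrix $M_{bc}=\cL^*(H_b^\dagger H_c)$ is positive semidefinite, so $\|M_{bc}\|_F^2\le\|M_{bb}\|_F\|M_{cc}\|_F$. The second term of \eqref{eq:S} is therefore at most $k\sum_{b\neq1}\E\|M_{bb}\|_F^2$.

Fix $b$ and put $R'=R_{1b}$. From $R_1Z_b=R'Z_b(I+Z_b^\dagger R'Z_b)^{-1}$ we get $M_{bb}\preceq\cL^*(R'Z_bZ_b^\dagger R')$. Applying \eqref{eq:wick} to $[W_j^\dagger R'Z_b]_j$, conditionally on $R'$, gives
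\[
\E\|M_{bb}\|_F^2\le\E\|\cL^*(R'\cL(I)R')\|_F^2+\E\|\Theta^2\|_F^2 ,
\]
where $\Theta$ is the Hermitian block matrix with blocks $\Theta_{jl}=W_l^\dagger R'W_j$. The first term is at most $\kappa^3\mu/k^2$, because $\cL^*(R'\cL(I)R')\preceq(\kappa/k)\cL^*(I)$. Also,
\[
\|\Theta\|_F^2=\tr\big[(R'\cL(I))^2\big]\le\kappa\mu/k .
\]
To bound $\|\Theta\|$, take a vector $x=(x_{je})$ and put $V_e=\sum_j\bar x_{je}W_j$. The hypothesis on $v$ means that $\|V_e\|_F^2\le v^2\sum_j|x_{je}|^2$. Hence
\[
|x^\dagger\Theta x|=\Big|\sum_{e,f}\langle e|V_f^\dagger R'V_e|f\rangle\Big|\le\sum_e\|V_e\|_F^2\le v^2\|x\|^2 .
\]
So $\|\Theta^2\|_F^2\le v^4\kappa\mu/k$. Inserting these bounds in \eqref{eq:S} and \eqref{eq:es},
\begin{equation}\label{eq:var}
\varepsilon^2\le\mu\,(3\kappa^3/k+\kappa v^4).
\end{equation}

\emph{Step 2: $\bar Q$ nearly solves \eqref{eq:dyson1}.} We have $\partial_{\xi_{bj}}(RZ_b)=RW_jG_b$ and $\partial_{\bar\xi_{bj}}(Z_b^\dagger R)=G_bW_j^\dagger R$. Gaussian integration by parts in $I-G_b=Z_b^\dagger RZ_b$ and in $I-R=\sum_bZ_bZ_b^\dagger R$ gives
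\begin{equation}\label{eq:ibp}
\E[(I+\cL^*(R))Q]=I,\qquad \E[(I+k\cL(Q))R]=I .
\end{equation}
Since $G_b\succeq(I+Z_b^\dagger Z_b)^{-1}$, operator convexity of the inverse shows that $(1+\kappa)^{-1}I\preceq\bar Q\preceq I$. The same bounds hold for $Q^\circ$.

The first identity in \eqref{eq:ibp} reads $(I+\cL^*(\bar R))\bar Q=I-\E[\cL^*(R)(Q-\bar Q)]$. Hence
\[
\|I+\cL^*(\bar R)-\bar Q^{-1}\|_F\le\kappa(1+\kappa)\varepsilon .
\]
With $\bar P=(I+k\cL(\bar Q))^{-1}$, the second identity gives $\bar R-\bar P=-k\bar P\,\E[\cL(Q-\bar Q)R]$. By Cauchy--Schwarz, $\cL$ and $\cL^*$ have norm at most $(\|\cL(I)\|\|\cL^*(I)\|)^{1/2}\le\kappa/\sqrt k$ as operators for $\|\cdot\|_F$. So $\|\cL^*(\bar R-\bar P)\|_F\le\kappa^2\varepsilon$. We conclude that
\[
\Delta=I+\cL^*(\bar P)-\bar Q^{-1}\qquad\text{satisfies}\qquad\|\Delta\|_F\le3\kappa^2\varepsilon .
\]

\emph{Step 3: stability.} We use geodesic convexity, as in \cite{wiesel}. Let $Q(s)=(Q^\circ)^{1/2}e^{sH}(Q^\circ)^{1/2}$, with $H$ Hermitian and $Q(1)=\bar Q$. Monotonicity of the weighted geometric mean gives $(1+\kappa)^{-1}I\preceq Q(s)\preceq I$ on $[0,1]$. Consequently,
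\[
\|Q'(s)\|_F\le\|H\|_F,\qquad \tr Q''(s)\ge\|H\|_F^2/(1+\kappa).
\]
Consider
\[
\varphi(s)=k^{-1}\log\det(I+k\cL(Q(s)))-\log\det Q(s)+\tr Q(s).
\]
By the Cauchy--Binet formula, the first determinant is a positive combination of exponentials in $s$, so its logarithm is convex. The second term is affine. Differentiation gives $\varphi'(0)=0$, by \eqref{eq:dyson1}, and $\varphi'(1)=\tr(\Delta Q'(1))$. Therefore
\[
\|H\|_F^2/(1+\kappa)\le\varphi'(1)-\varphi'(0)\le\|\Delta\|_F\|H\|_F .
\]
Thus $\|\bar Q-Q^\circ\|_F\le\|H\|_F\le6\kappa^3\varepsilon$. With \eqref{eq:var}, this proves the lemma.
\end{proof}

\subsection{Theorem \ref{th:fixed}}
We may assume $\eta\le1$, since $\E\tr B_X(a)$ and $\tr B_0(a)$ are at most one. Fix $\delta\in(0,1]$ and let $\omega$ attain the minimum defining $\chi$. Put
\[
c=a^{1/2}\Lambda^*(I)a^{1/2},\qquad\gamma=\delta(c+a^2)^{1/2},\qquad\beta=\delta k\big(\Lambda(I)+\omega/\chi\big).
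\]
We use the inequality $\tr(A+A')^{1/2}\le\tr A^{1/2}+\tr A'^{1/2}$ for $A,A'\succeq0$. Since $\tr c^{1/2}=\|\Lambda^*(I)^{1/2}a^{1/2}\|_1\le1$, it gives $\tr\gamma\le2\delta$. Also $\tr\beta=2\delta k$.

For $t>0$, define
\[
L=t(t^2+\beta^2)^{-1/2},\qquad J=t(t^2+\gamma^2)^{-1/2},\qquad M=a^{1/2}J/t,\qquad\tilde Z_b=LX_bM .
\]
Let $\tilde Q_t$ and $\tilde Q_t^\circ$ be the matrices $Q$ and $Q^\circ$ of Lemma~\ref{lem:core} for the blocks $\tilde Z_b$.

\emph{Step 1: the cost of normalization.} With $Z=[X_ba^{1/2}]_b$ and $G_t$ as in \eqref{eq:abs}, let
\[
G_t'=t^2(t^2+I_k\otimes\gamma^2+Z^\dagger Z)^{-1},\qquad
G_t''=t^2(t^2+I_k\otimes\gamma^2+Z^\dagger L^2Z)^{-1}.
\]
Then $G'_t\preceq G_t$, $G_t'\preceq G_t''$, and $k^{-1}\sum_b[G''_t]_{bb}=J\tilde Q_tJ$. First,
\[
\frac2\pi\int_0^\infty\tr(G_t-G'_t)\,dt=\tr(I_k\otimes\gamma^2+Z^\dagger Z)^{1/2}-\tr|Z|\le k\tr\gamma\le2\delta k .
\]
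Next, put $\hat Z=Z(I_k\otimes J)/t$ and $\Omega=\beta^2/t^2$, so that $L^2=(I+\Omega)^{-1}$. We use $\|J\|\le1$, and the fact that $\tr(I+Y^\dagger Y)^{-1}-\tr(I+YY^\dagger)^{-1}$ depends only on the size of $Y$. This gives
\begin{align*}
\tr(G_t''-G_t')&\le\tr(I+\hat Z^\dagger L^2\hat Z)^{-1}-\tr(I+\hat Z^\dagger\hat Z)^{-1}\\
&=\tr\big[(I+\Omega)(I+\Omega+\hat Z\hat Z^\dagger)^{-1}\big]-\tr(I+\hat Z\hat Z^\dagger)^{-1}
\le\tr\big[\Omega(I+\Omega)^{-1}\big].
\end{align*}
The integral of the last expression over $t$ is $(\pi/2)\tr\beta=\pi\delta k$. Partial traces preserve positivity and trace, so \eqref{eq:abs} gives
\[
\Big\|B_X(a)-\frac2\pi\int_0^\infty(I-J\tilde Q_tJ)\,dt\Big\|_1\le4\delta .
\]
All these inequalities are deterministic, and they hold in the free model with $\tr\otimes\tau$ in place of $\tr$. By \eqref{eq:free}, the same bound holds for $B_0(a)$ and $\tilde Q_t^\circ$. Hence
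\begin{equation}\label{eq:red}
\|B_X(a)-B_0(a)\|_1\le8\delta+\frac2\pi\int_0^\infty\|\tilde Q_t-\tilde Q_t^\circ\|_1\,dt .
\end{equation}

\emph{Step 2: the hypotheses of Lemma~\ref{lem:core}.} Since $\gamma^2\succeq\delta^2a^2$, we have $\|M\|^2\le\|a(t^2+\delta^2a^2)^{-1}\|\le1/(2\delta t)$. Also $\|L\beta L\|\le t/2$ and $c\preceq\gamma^2/\delta^2$. It follows that
\begin{equation}\label{eq:col}
\E\tilde Z_1^\dagger\tilde Z_1\preceq\delta^{-2}\gamma^2(t^2+\gamma^2)^{-1},\qquad
k\,\E\tilde Z_1\tilde Z_1^\dagger\preceq\frac{k\,L\Lambda(I)L}{2\delta t}\preceq\frac{I}{4\delta^2}.
\end{equation}
The constraint on $\omega$ says that $\E|\tr(Y^\dagger X_1)|^2\le\tr(Y^\dagger\omega Y)$ for all $Y$. As $\omega\preceq\chi\beta/(\delta k)$,
\[
\E|\tr(Y^\dagger\tilde Z_1)|^2\le\|L\omega L\|\,\|M\|^2\,\|Y\|_F^2\le\frac{\chi}{4\delta^2k}\|Y\|_F^2 .
\]
So the lemma applies for every $t$, with $\kappa=\delta^{-2}$ and $v^2=\kappa\chi/k$. By \eqref{eq:col}, the corresponding $\mu=\mu_t$ satisfies $\int_0^\infty\mu_t\,dt\le\delta^{-2}(\pi/2)\tr\gamma\le\pi/\delta$. Thus
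\begin{equation}\label{eq:l2}
\int_0^\infty\E\|\tilde Q_t-\tilde Q_t^\circ\|_F^2\,dt\le C\delta^{-19}\eta .
\end{equation}

\emph{Step 3: passing to the trace norm.} Let $\Pi_t$ be the spectral projection of $\gamma$ on $[\delta^2t,\infty)$, and $\Pi_t^\perp=I-\Pi_t$. Then $\int_0^\infty\operatorname{rank}\Pi_t\,dt=\delta^{-2}\tr\gamma\le2/\delta$. Both $I-\tilde Q_t$ and $I-\tilde Q_t^\circ$ are positive semidefinite, so
\[
\|\tilde Q_t-\tilde Q_t^\circ\|_1\le2\sqrt{\operatorname{rank}\Pi_t}\,\|\tilde Q_t-\tilde Q_t^\circ\|_F+\tr\big[\Pi_t^\perp(I-\tilde Q_t)\big]+\tr\big[\Pi_t^\perp(I-\tilde Q_t^\circ)\big].
\]
Moreover, $\E(I-\tilde Q_t)$ and $I-\tilde Q_t^\circ$ are dominated by $\E\tilde Z_1^\dagger\tilde Z_1$. Let $\gamma_i$ be the nonzero eigenvalues of $\gamma$. By \eqref{eq:col}, each of the last two terms has expected integral at most
\[
\delta^{-2}\sum_i\int_{\gamma_i/\delta^2}^\infty\frac{\gamma_i^2}{t^2}\,dt=\tr\gamma\le2\delta .
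\]
Combining \eqref{eq:red}, \eqref{eq:l2} and Cauchy--Schwarz, we obtain
\[
\E\|B_X(a)-B_0(a)\|_1\le C(\delta+\delta^{-10}\eta^{1/2}).
\]
The choice $\delta=\eta^{1/22}$ completes the proof.

\subsection{Theorem \ref{th:main} and Corollary \ref{cor:haar}}
Again assume $\eta\le1$. Let $\epsilon=C\eta^{1/22}$ be the bound of Theorem~\ref{th:fixed}, and let $\bar f=\E f_X$. By that theorem and homogeneity, for all $a\succeq0$,
\begin{equation}\label{eq:hom}
\E\|B_X(a)-\E B_X(a)\|_1\le2\epsilon\sqrt{\tr a},\qquad 2\bar f(a)-\tr a\le(\sqrt{\cF}+\epsilon)^2 .
\end{equation}
The main task is to bound $\E\Psi(X)^2$ from above.

\emph{Step 1: confining the optimal weights.} This step uses Maurey's sampling argument \cite{pisier}. Let $A_b\in\mathbb C^{n\times m}$ attain \eqref{eq:psi}, and put $M=k^{-1}\sum_bA_bX_b$. Let $q=\lceil\sqrt k\rceil$. For a subset $\mathcal J\subset\{1,\dots,k\}$ of size $q$, set
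\[
M_{\mathcal J}=\frac1q\sum_{b\in\mathcal J}A_bX_b,\qquad\Gamma_{\mathcal J}=\frac1q\sum_{b\in\mathcal J}X_b^\dagger X_b .
\]
Since $\|A_b\|\le1$, the matrix $a_{\mathcal J}=M_{\mathcal J}^\dagger M_{\mathcal J}$ satisfies $a_{\mathcal J}\preceq\Gamma_{\mathcal J}$. By \eqref{eq:duality} with $S=M_{\mathcal J}^\dagger$,
\begin{align*}
\Psi(X)^2&=2\operatorname{Re}\tr(MM_{\mathcal J}^\dagger)-\|M_{\mathcal J}\|_F^2+\|M-M_{\mathcal J}\|_F^2\\
&\le\sup_{0\preceq a\preceq\Gamma_{\mathcal J}}\big[2f_X(a)-\tr a\big]+\|M-M_{\mathcal J}\|_F^2 .
\end{align*}
The average of the last term over all $\mathcal J$ is at most $(qk)^{-1}\sum_b\|X_b\|_F^2$, which has expectation $1/q$. By exchangeability, the expectation of the supremum does not depend on $\mathcal J$. We therefore take $\mathcal J=\{1,\dots,q\}$ and write $\Gamma=\Gamma_{\mathcal J}$, noting that $\E\tr\Gamma=1$.

Let $X'$ be $X$ with its first $q$ blocks resampled independently. By \eqref{eq:lip} and Cauchy--Schwarz, replacing $f_X$ by $f_{X'}$ changes the expected supremum by at most $2\sqrt2\,q/k$. Hence
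\begin{equation}\label{eq:maurey}
\E\Psi(X)^2\le\E\sup_{0\preceq a\preceq\Gamma}\big[2f_{X'}(a)-\tr a\big]+\frac{C}{\sqrt k}.
\end{equation}
Here $X'$ has the law of $X$ and is independent of $\Gamma$.

\emph{Step 2: a tangent bound.} Condition on $\Gamma$, and write $X$ for $X'$. Put $\Gamma_1=\Gamma+I/n\succ0$ and $\theta=\tr\Gamma_1$. For $\delta\in(0,1]$, let $a_*$ maximize $2\bar f(a)-\tr a$ over $a\succeq\delta\Gamma_1$. It exists because $\bar f(a)\le\sqrt{\tr a}$.

For $a\succ0$, the range of $\sum_bX_baX_b^\dagger$ does not depend on $a$. So $2f_X$ is differentiable at $a_*$, with gradient
\[
\Phi=\frac1k\sum_bX_b^\dagger\Big(\sum_cX_ca_*X_c^\dagger\Big)^{-1/2}X_b=a_*^{-1/2}B_X(a_*)\,a_*^{-1/2}\succeq0 .
\]
We have $\tr(a_*\Phi)=f_X(a_*)$. This identity and \eqref{eq:lip} bound the gradient near $a_*$ by an integrable variable, so $\bar\Phi=\E\Phi$ is the gradient of $2\bar f$.

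First-order optimality says that $\tr[(\bar\Phi-I)(a-a_*)]\le0$ for all $a\succeq\delta\Gamma_1$. Taking $a\succeq a_*$, and then $a=\delta\Gamma_1$, gives
\begin{equation}\label{eq:kkt}
\bar\Phi\preceq I,\qquad\tr a_*-\bar f(a_*)\le\delta\tr\big[(I-\bar\Phi)\Gamma_1\big]\le\delta\theta .
\end{equation}
In particular, $\sqrt{\tr a_*}\le1+\sqrt{\delta\theta}$.

Now let $0\preceq a\preceq\Gamma$, so that $\|a_*^{-1/2}aa_*^{-1/2}\|\le1/\delta$. By concavity and \eqref{eq:kkt},
\begin{align*}
2f_X(a)-\tr a&\le f_X(a_*)+\tr[a(\Phi-I)]\le f_X(a_*)+\tr[a(\Phi-\bar\Phi)]\\
&\le f_X(a_*)+\delta^{-1}\|B_X(a_*)-\E B_X(a_*)\|_1 .
\end{align*}
The last expression does not depend on $a$. By \eqref{eq:kkt}, $\bar f(a_*)\le2\bar f(a_*)-\tr a_*+\delta\theta$. So \eqref{eq:hom} bounds its conditional expectation by
\[
(\sqrt{\cF}+\epsilon)^2+\delta\theta+2\epsilon\delta^{-1}(1+\sqrt{\delta\theta}).
\]
Since $\E\theta=2$, the choice $\delta=\eta^{1/44}$ and \eqref{eq:maurey} give
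\begin{equation}\label{eq:upper}
\E\Psi(X)^2\le\cF+C\eta^{1/44}.
\end{equation}

\emph{Step 3: returning to the isometry.} If $s_i$ are the singular values of $\Xi$, then
\[
\|\Xi-V\|_F^2=\sum_i(s_i-1)^2\le\sum_i(s_i^2-1)^2=\|\Xi^\dagger\Xi-I\|_F^2 .
\]
Each entry of $\Xi^\dagger\Xi-I$ has second moment $\tr\rho^2$, so
\begin{equation}\label{eq:polar}
\E\|\Xi-V\|_F^2\le k^2\tr\rho^2 .
\end{equation}
Let $Y_b=\mathbf K(v_b)$ and $\zeta=\sqrt{k\tr\rho^2}$. By \eqref{eq:lip} and \eqref{eq:polar}, $\E\sup_\sigma|f_X(\sigma)-f_Y(\sigma)|\le\zeta$, the supremum being over states. Since $\Psi(Y)\le1$, it follows from \eqref{eq:upper} and Theorem~\ref{th:fixed} that
\[
\E\Psi(Y)^2\le\cF+C\eta^{1/44}+2\zeta,\qquad\E\big|f_Y(\sigma^\star)-\sqrt{\cF}\big|\le\epsilon+\zeta .
\]
By Lemma~\ref{lem:dual}, both $F(V)$ and $F(V,\mathcal D_{\sigma^\star})$ lie in $[f_Y(\sigma^\star)^2,\Psi(Y)^2]$. Every $w$ in this interval satisfies
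\[
|w-\cF|\le\big(\Psi(Y)^2-\cF\big)+2\big(\cF-f_Y(\sigma^\star)^2\big)_+\le\big(\Psi(Y)^2-\cF\big)+4\big|f_Y(\sigma^\star)-\sqrt{\cF}\big| .
\]
Taking expectations proves Theorem~\ref{th:main}. Corollary~\ref{cor:haar} follows from $\eta\le2/k$ and $\tr\rho^2=1/d$.

\section{Proofs of the results in Section \ref{sec:pauli}}
\label{app:pauli}
\subsection{Corollary \ref{cor:pauli}}
For a Pauli string $U$, let $S_U$ be the diagonal sign matrix defined by $UU_eU^\dagger=(S_U)_{ee}U_e$. Then
\[
\Lambda(S_UQS_U)=U\Lambda(Q)U^\dagger,\qquad\Lambda^*(UPU^\dagger)=S_U\Lambda^*(P)S_U .
\]
Uniqueness in \eqref{eq:dyson} gives $f_0(S_U\sigma S_U)=f_0(\sigma)$. Distinct strings define distinct characters of the Pauli group, so the average of $S_U\sigma S_U$ over $U$ is the diagonal part of $\sigma$. By concavity, we may take $\sigma$ diagonal.

For such $\sigma$, the system \eqref{eq:dyson} is solved by
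\[
P_t=I/s,\qquad Q_t=\operatorname{diag}\Big(\frac{s}{s+p_e\sigma_e}\Big),\qquad t^2=s\,(1-h_\sigma(s)).
\]
The last equation has a unique root $s>0$, which increases with $t$. We have $\tr(I-Q_t)=rh_\sigma(s)$. The decreasing function $t\mapsto u=h_\sigma(s)$ has inverse $t=\sqrt{(1-u)s_\sigma(u)}$. Integrating this inverse instead gives \eqref{eq:pauli}.

The integral in \eqref{eq:pauli} is concave in $\sigma$, and invariant under permutations of errors of equal probability. Averaging over these permutations proves the last claim.

\subsection{Corollary \ref{cor:flat}}
By Corollary~\ref{cor:pauli}, we can take $\sigma^\star=I/n$, so that $\mathcal D_{\sigma^\star}$ is the usual transpose channel. With $\alpha_n=kn/d$, we find $s_{\sigma^\star}(u)=(\alpha_n-u)_+/(n^2u)$. Substituting in \eqref{eq:pauli} and applying Theorem~\ref{th:main} gives a). At $\alpha=1$, the integral is $\int_0^1(1-u)u^{-1/2}du=4/3$.

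For b), fix $t>0$ and apply Lemma~\ref{lem:core} to $Z_b=t^{-1}[U_1g_b,\dots,U_ng_b]$. Here
\[
\cL^*(I)=t^{-2}I,\qquad k\cL(I)=\alpha_nt^{-2}I,\qquad v^2=\frac{\alpha_n}{kt^2},\qquad\mu=\frac n{t^2}.
\]
Hence $n^{-1}\tr(Q-Q^\circ)\to0$ in mean square. Moreover $Q^\circ=xI$, where $x>0$ solves $x(1-\alpha_n+t^2+\alpha_nx)=t^2$. This identifies $x$ as $\int t^2(t^2+\lambda)^{-1}\nu(d\lambda)$, with $\nu$ the Marchenko--Pastur law of ratio $\alpha_n$.

Convergence of these transforms for every $t$ proves b) with $g_b$ in place of $v_b$. By Mirsky's inequality and \eqref{eq:polar}, replacing $g_b$ by $v_b$ moves the $kn$ singular values of $[U_eg_b]_{b,e}$ by an expected mean square of at most $k/d$. This tends to zero, and b) follows.

\end{document}
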